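\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Systems with critical dissipation]{Regularity of solutions for hyperbolic systems of conservation laws with critical dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider hyperbolic systems of conservation laws on $\R^N$ with the critical dissipation $(-\triangle)^{1/2}$. For systems with a convex entropy and sufficiently many convex invariant regions, we show that every bounded initial datum gives a global smooth solution. In particular, critical viscosity prevents both shocks and vacuum in Lagrangian gas dynamics, and a quasilinear wave equation with square root damping is globally regular for large data.
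\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the system
\begin{equation}\label{sys}
\partial_tU+\partial_jF_j(U)=-\Lambda U,\qquad \Lambda=(-\triangle)^{\frac12},
\end{equation}
where $U:[0,\infty)\times\R^N\to\R^n$ and the index $j=1,\dots,N$ is summed. The system is critical: the scaling $U(\lambda t,\lambda x)$ preserves both \eqref{sys} and the $L^\infty$ norm, which is the strongest quantity that invariant regions control.

For a single equation the problem is well understood. If $\Lambda$ is replaced by $(-\triangle)^\alpha$, solutions are smooth when $\alpha>\frac12$ \cite{DGV}, and may form shocks when $\alpha<\frac12$ \cite{ADV,DDL,KNS}. Global regularity for the critical Burgers' equation is proved in \cite{KNS,DDL,MW} in one dimension and by Chan and Czubak \cite{CC} in $N$ dimensions. For general scalar fluxes see \cite{Si,AB}. Several methods are now available at the critical order: De Giorgi's iteration \cite{CV}, moduli of continuity \cite{KNV}, barriers \cite{Si} and nonlinear maximum principles \cite{CoV}. All of them rely on a scalar transport structure. The same is true of the results on the pressureless Euler alignment system \cite{DKRT,ST} and of recent work on critical drifts such as \cite{XZ}. When a pressure is present, the large data results of \cite{CDS} require dissipation of order well above one. We ask whether critical dissipation still prevents shocks when several families of waves are coupled.

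We first describe the systems we treat. Let $\Omega\subset\R^n$ be open and convex, let $F_j\in C^\infty(\Omega;\R^n)$, and put $A_j=DF_j$. Let $K\subset\Omega$ be convex and closed in $\R^n$. We assume the following.
\begin{itemize}
\item[(H1)] The $F_j$ and all their derivatives are bounded on $K$. If $K$ is unbounded, each $A_j(U)$ has a limit as $|U|\to\infty$ in $K$.
\item[(H2)] There is $\eta\in C^\infty(\Omega)$ with $D^2\eta$ positive definite and each $D^2\eta\,A_j$ symmetric. For some $\kappa>0$, on $K$,
\[
\kappa|A_j\xi|^2\le \xi\cdot D^2\eta\,\xi\le\kappa^{-1}|\xi|^2,\qquad \xi\in\R^n .
\]
\item[(H3)] There is a map $\Phi=(\Phi_1,\dots,\Phi_m)$ whose components are convex on $\Omega$ and bounded on $K$. At every $U\in\Omega$, each $\Phi_i$ has a subgradient $\ell$ such that $\ell A_j(U)=\lambda_j\ell$ for some real $\lambda_1,\dots,\lambda_N$.
\item[(H4)] For each $a\in\R^m$ there is $\beta\in\R^N$ such that $h(U)=(F_j(U)-\beta_jU)_j$ is bounded on $K$, and $h(U_k)$ has only finitely many possible limits along sequences $U_k\in K$ with $\Phi(U_k)\to a$.
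\end{itemize}
If $K$ is compact, then (H1) is automatic, (H2) asks for a strictly convex entropy, and (H4) holds whenever $\Phi$ is finite-to-one on $K$. Condition (H3) is the familiar condition of Chueh, Conley and Smoller \cite{CCS} for invariant regions. Convex Riemann invariants are the typical example. Our main result is the following.

\begin{thm}\label{main}
Assume (H1)--(H4) with $K=\{U\in\Omega:\Phi_i(U)\le k_i,\ 1\le i\le m\}$. For every $U_0\in L^\infty(\R^N;K)$ there is a global weak solution $U$ of \eqref{sys} with values in $K$ such that
\begin{itemize}
\item $U(t)\to U_0$ in $L^2_{loc}$ as $t\to0$, and $U$ is smooth for $t>0$.
\item For every $k\ge0$ and $t>0$,
\begin{equation}\label{decay}
\|\nabla^kU(t)\|_{L^\infty}\le C_k\,t^{-k},
\end{equation}
where $C_k$ depends only on $k$, the system, $K$ and $\|U_0\|_{L^\infty}$.
\item If $U_0$ is smooth and periodic, then $U$ is smooth up to $t=0$, and it is the only smooth periodic solution.
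\end{itemize}
\end{thm}

\begin{cor}[Gas dynamics]\label{gas}
Let $\gamma>1$ and $\nu>0$. For all $v_0,u_0\in L^\infty(\R)$ with $\inf v_0>0$, the conclusions of Theorem \ref{main} hold for
\[
v_t-u_x=-\nu\Lambda v,\qquad u_t+(v^{-\gamma})_x=-\nu\Lambda u .
\]
Moreover $C^{-1}\le v\le C$ for all time, so no vacuum forms.
\end{cor}

\begin{cor}[Square root damping]\label{wave}
Let $\sigma\in C^\infty(\R)$ satisfy $v\sigma''(v)\ge0$ and $\sigma'(0)>0$, and let $0<\nu<2\sqrt{\sigma'(0)}$. For all smooth periodic data, the equation
\begin{equation}\label{qw}
y_{tt}+\nu\Lambda y_t=\sigma(y_x)_x
\end{equation}
has a unique global smooth periodic solution, and $\|y_x\|_{L^\infty}+t\|y_{xx}\|_{L^\infty}$ is bounded.
\end{cor}

\begin{cor}[Keyfitz--Kranzer systems \cite{KK}]\label{kk}
For any $n$, $N$ and $g_j\in C^\infty(\R)$, the conclusions of Theorem \ref{main} hold for $F_j(U)=g_j(|U|^2)U$ and all bounded data.
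\end{cor}

To our knowledge these are the first large data regularity results at the critical order for systems with coupled wave families. Theorem \ref{main} contains the Burgers' equation, so the order of the dissipation cannot be lowered in it. With the full Laplacian, the gas and elasticity systems are standard examples in the vanishing viscosity method \cite{DiP}. Equation \eqref{qw} lies between frictional damping, for which large solutions can break down \cite{Sl1}, and the damping $-y_{txx}$, for which they do not \cite{GMM}. Square root damping is the weakest power for which the linear equation generates an analytic semigroup \cite{ChT}.

Let us explain how our proof relates to \cite{CC}. Chan and Czubak observed that De Giorgi's argument does not need the equation. It needs an inequality that is available, with a controlled constant, for every normalization $\beta(\theta-L)$ of the solution and at every scale. For a system there is no scalar equation to work with. In a similar spirit, we use two such inequalities alongside \eqref{sys}. One is an oscillation lemma for the functions $\Phi_i(U)$. The other is a local energy inequality for $\beta(U-c)$, whose constant is independent of $\beta$, of $c\in K$ and of the scale.

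The main obstacle is that $\Phi_i(U)$ is only a subsolution. We can lower its supremum but cannot raise its infimum, so the usual decay of oscillation is not available. For a gas, the missing bound is the one that excludes vacuum. We get around this by studying ancient solutions. For these, the oscillation lemma forces each $\Phi_i(U)$ to be close to its supremum on average at large scales. By (H4) the system is then linear at large scales, and the local energy inequality supplies the compactness needed to conclude that $U$ is constant. Theorem \ref{main} follows by a blow-up argument.

Several ingredients are borrowed. Convex functions of the solution were used as subsolutions for second order systems by Caffarelli \cite{Ca} and by Giaquinta and Struwe \cite{GS}. The barrier in our oscillation lemma is a variant of Silvestre's \cite{Si}, and our Schauder estimate is proved by Simon's scaling method \cite{Sim}.

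The paper is organized as follows. Section \ref{exist} constructs local solutions and gives their first bounds. Section \ref{leisec} proves the local energy inequality. Section \ref{proofsec} contains the three fundamental lemmas, the Liouville theorem and the proof of Theorem \ref{main}. The corollaries are proved in Section \ref{corsec}.

\section{Existence of solutions with values in $K$}\label{exist}
We write $z=(t,x)$ and $Q_R=[-R,0]\times B_R$. The symbol $[f]$ denotes the space-time H\"older seminorm of exponent $\frac14$. Recall that
\[
\Lambda f(x)=c_N\,\mathrm{p.v.}\!\int\frac{f(x)-f(y)}{|x-y|^{N+1}}\,dy .
\]
We put $\delta f=f(x)-f(y)$ and $d\mu=c_N|x-y|^{-N-1}dx\,dy$.

\begin{lem}\label{local}
Under the assumptions of Theorem \ref{main}, a smooth periodic datum with values in $K$ has a unique maximal smooth periodic solution. It takes values in $K$, and it can be continued as long as $\|U(t)\|_{C^2}$ stays bounded.
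\end{lem}
\begin{proof}
We use the energy method for symmetrizable systems \cite[Chapter 2]{Ma}, after adding $\epsilon\triangle U$ to the right side. Let $S=D^2\eta(U)$, and let $W$ be a derivative of $U$. The dissipative terms are the only new ones. Integrating over a period cell, the symmetry of $S$ gives
\begin{align*}
\int SW\cdot\Lambda W&=\frac14\iint(S(x)+S(y))\,\delta W\cdot\delta W\,d\mu+\frac12\int(\Lambda S)W\cdot W,\\
-\int SW\cdot\triangle W&=\int S\partial_jW\cdot\partial_jW-\frac12\int(\triangle S)W\cdot W .
\end{align*}
Both are at least $-C\|W\|_{L^2}^2$. Here $C$ depends only on $\|U\|_{C^2}$ and on a compact subset of $\Omega$ containing the range of $U$. The same quantities bound $\partial_tS$. Hence the usual $H^s$ estimates hold uniformly in $\epsilon\le1$, as does the $L^2$ estimate for differences. They give existence, uniqueness, and continuation as long as these two quantities are controlled.

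It remains to show that $U$ stays in $K$. Otherwise, for some $i$ and some small $\epsilon>0$, the function $\Phi_i(U)-\epsilon t$ attains its maximum over a compact time interval at a point $z_0$ with $t_0>0$. Let $\ell$ be the subgradient at $U(z_0)$ given by (H3), and put $f=\ell U$. By convexity $f-\epsilon t$ is also maximal at $z_0$. So at $z_0$ we have $\partial_tf\ge\epsilon$, $\nabla f=0$ and $\Lambda f\ge0$. This contradicts the identity $\partial_tf+\lambda\cdot\nabla f+\Lambda f=0$, which holds at $z_0$.
\end{proof}

Since $K$ may be unbounded, we also need the next lemma. Of our hypotheses it uses only (H1).

\begin{lem}\label{poisson}
Let $U$ be a smooth periodic solution on $[0,T]$ with values in $K$, and let $\|U_0\|_{L^\infty}\le M$. There is $C$, depending only on $M$, the system and $K$, such that
\begin{itemize}
\item[(i)] If $|\nabla U|\le2/\rho$ on $I\times\R^N$ for an interval $I$, then $[U]\le C\rho^{-1/4}$ there.
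\item[(ii)] If $t\|\nabla U(t)\|_{L^\infty}\le B$ at a time $t>0$, then $\|U(t)\|_{L^\infty}\le C(1+B)$.
\end{itemize}
\end{lem}
\begin{proof}
Let $P_r=e^{-r\Lambda}$ be the Poisson semigroup. The derivatives of order $k$ of its kernel, in $(r,x)$, have $L^1$ norm at most $Cr^{-k}$. From
\[
P_rU(t)=P_{r+t}U_0-\int_0^t\partial_jP_{r+t-s}F_j(U(s))\,ds
\]
and from the equation we obtain, for all $r,t>0$,
\begin{equation}\label{bloch}
|\nabla P_rU|+|\Lambda P_rU|+|\partial_tP_rU|\le C/r,\qquad |P_tU(t)|\le C .
\end{equation}
For (i) we rescale so that $\rho=1$. Then $|\partial_r\Lambda P_rU|=|\triangle P_rU|\le C/r$, so $|\Lambda P_rU|\le C(1+|\log r|)$ for $r\le1$. By the equation, the same bound holds for $\partial_tP_rU$. Together with \eqref{bloch}, this bounds $\nabla P_rU$, $\Lambda P_rU$ and $\partial_tP_rU$ by $Cr^{-3/4}$ for all $r>0$. Therefore
\[
|U-P_rU|\le Cr^{1/4},\qquad |P_rU(z)-P_rU(z')|\le Cr^{-3/4}|z-z'|,
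\]
and we take $r=|z-z'|$. For (ii) we rescale so that $t=1$. The same computation gives $|U(1)-P_1U(1)|\le C(1+B)$, and we use the second bound in \eqref{bloch}.
\end{proof}

\section{Relative entropy and the local energy inequality}\label{leisec}
By an \emph{ancient solution} we mean a $C^1$ solution $U:(-\infty,0]\times\R^N\to K$ of \eqref{sys} such that $\nabla U$ and $\nabla^2U$ are bounded and continuous, and $[U]<\infty$. This class is invariant under $U\mapsto U(R\,\cdot)$. We will use the weight
\[
b(x)=(1+|x|^2)^{-\frac{N+1}2}.
\]
It is a multiple of the Poisson kernel at height one, and it satisfies
\begin{equation}\label{weight}
|\nabla b|+|\Lambda b|\le Cb,\qquad |x-y|^{-N-1}\ge b(x)b(y).
\end{equation}
The second inequality holds because $(|x|+|y|)^2\le(1+|x|^2)(1+|y|^2)$. We write $|f|^2_{B}=\iint_{B\times B}|\delta f|^2d\mu$ for the $H^{1/2}$ seminorm on a ball $B$.

\begin{prop}[Local Energy Inequality]\label{lei}
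Let $U$ be an ancient solution, and let $V=\beta(U-c)$ with $\beta>0$ and $c\in K$. Then
\[
\sup_{-1\le t\le0}\int_{B_1}|V|^2dx+\int_{-1}^0|V|^2_{B_1}dt\le C\int_{-4}^0\!\int|V|^2\,b\,dx\,dt,
\]
where $C$ depends only on the system and on $K$.
\end{prop}
\begin{proof}
We may take $\beta=1$. Let $J$ denote the integral on the right. It is finite because $[U]<\infty$.

We first estimate the flux. By (H2) there are functions $q_j$ with $Dq_j=D\eta\,A_j$. Put
\begin{align*}
\eta(U|c)&=\eta(U)-\eta(c)-D\eta(c)(U-c),\\
q_j(U|c)&=q_j(U)-q_j(c)-D\eta(c)(F_j(U)-F_j(c)).
\end{align*}
Since $D_Uq_j(U|c)=(D\eta(U)-D\eta(c))A_j(U)$ and $K$ is convex, both quantities are bounded by $C|V|^2$. Multiplying \eqref{sys} by $D\eta(U)-D\eta(c)$, we find
\[
\partial_t\eta(U|c)+\partial_jq_j(U|c)+\Lambda\eta(U|c)+c_N\int\frac{\eta(U(y)|U(x))}{|x-y|^{N+1}}\,dy=0 .
\]
We integrate this against $(t+4)b(x)$ over $[-4,0]\times\R^N$. Using \eqref{weight} and $\eta(\cdot|\cdot)\ge0$, we get
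\[
\int_{-2}^0\iint_{B_3\times B_3}\eta(U(y)|U(x))\,d\mu\,dt\le CJ .
\]
For $U,U'\in K$ and $\xi=U'-U$, hypothesis (H2) gives
\[
\eta(U'|U)+\eta(U|U')=\int_0^1\xi\cdot D^2\eta(U+s\xi)\,\xi\,ds\ge\kappa|F_j(U')-F_j(U)|^2 .
\]
Hence $G_j=F_j(U)-F_j(c)$ satisfies
\begin{equation}\label{flux}
|G_j|\le C|V|,\qquad \int_{-2}^0|G_j|^2_{B_3}\,dt\le CJ .
\end{equation}

Next take $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$, and multiply \eqref{sys} by $\chi^2V$. The identity $\delta(\chi^2V)\cdot\delta V=|\delta(\chi V)|^2-V(x)\cdot V(y)(\delta\chi)^2$ yields
\begin{align*}
\frac12\frac d{dt}\|\chi V\|_{L^2}^2+\|\chi V\|_{\dot H^{1/2}}^2
={}&\frac12\iint V(x)\cdot V(y)(\delta\chi)^2d\mu\\
&-\int\chi V\cdot\partial_j(\chi G_j)+\int\chi\,\partial_j\chi\;V\cdot G_j .
\end{align*}
Since $\int(\delta\chi)^2|x-y|^{-N-1}dy\le Cb(x)$, the first term on the right is at most $C\int|V|^2b$. So is the third. The second is at most
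\[
\|\chi V\|_{\dot H^{1/2}}\sum_j\|\chi G_j\|_{\dot H^{1/2}}
\le\frac12\|\chi V\|^2_{\dot H^{1/2}}+C\sum_j|G_j|^2_{B_3}+C\int|V|^2b .
\]
To finish, we multiply by $t+2$, integrate from time $-2$, and use \eqref{flux}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofsec}
Call an $N$-tuple of real $n\times n$ matrices $(A_j)$ \emph{hyperbolic} if $\xi_jA_j$ has real eigenvalues for every $\xi\in\R^N$. Let $\mathcal A$ be the closure of $\{(A_j(U)):U\in K\}$. By (H1) and (H2), it is a compact set of hyperbolic tuples. We need three lemmas, which are proved at the end of this section.

\begin{lem}[Oscillation Lemma]\label{osc}
Let $U$ be an ancient solution and let $\varphi=L-\Phi_i(U)$, where $L\ge\sup\Phi_i(U)$. There is $c_0>0$, depending only on the system and on $K$, such that
\[
\varphi(t,x)\ge c_0\,b(x)\int_{-2}^t\!\int\varphi(s,y)\,b(y)\,dy\,ds,\qquad -2\le t\le0,\ x\in\R^N .
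\]
\end{lem}

\begin{lem}\label{linear}
Let $(A_j)$ be a constant hyperbolic tuple. Let $V$ solve $\partial_tV+A_j\partial_jV+\Lambda V=0$ in the sense of distributions for $t<0$. Suppose that for all $S\ge1$ and almost every $t\in(-S,0)$,
\begin{equation}\label{growth}
\int_{B_S}|V(t,x)|^2dx\le CS^{N+\frac23}.
\end{equation}
Then $V$ is constant.
\end{lem}

\begin{lem}\label{schauder}
Let $(A_j):[-1,0]\times\R^N\to\mathcal A$ satisfy $[A]\le L$. Let $W$ be a smooth solution, bounded together with its derivatives, of
\[
\partial_tW+\partial_j(A_jW+g_j)+\Lambda W=0 .
\]
Then $[W]\le C(\|W\|_{L^\infty}+[g])$ on $[-\frac12,0]\times\R^N$, where $C$ depends only on $L$ and $\mathcal A$.
\end{lem}

\begin{rem}
Lemma \ref{osc} has no counterpart for $\Phi_i(U)-\inf\Phi_i(U)$. This is why we cannot simply iterate it, as one does for a scalar equation. The next proposition takes the place of that iteration.
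\end{rem}

\begin{prop}[Liouville Theorem]\label{liouville}
Under (H1)--(H4), every ancient solution is constant.
\end{prop}
\begin{proof}
Suppose that $U$ is not constant.

\smallskip\noindent\textbf{Step One: $\Phi(U)$ is constant at large scales.}
Let $a_i=\sup\Phi_i(U)$ and $\varphi=a_i-\Phi_i(U)$. Given $\epsilon>0$, choose $z_0$ with $\varphi(z_0)\le\epsilon$. For large $R$, Lemma \ref{osc} applied to $U(R\,\cdot)$ at the point $z_0/R$ gives
\[
\epsilon\ge c_0\,b(x_0/R)\int_{-2}^{t_0/R}\!\int\varphi(Rs,Ry)\,b(y)\,dy\,ds .
\]
The function $\varphi$ is bounded. So letting $R\to\infty$ and then $\epsilon\to0$ shows that the integral over $[-2,0]\times\R^N$ tends to zero. Replacing $R$ by fixed multiples of $R$, we conclude that
\begin{equation}\label{flat}
\Phi(U(R\,\cdot))\to a\quad\text{in }L^1(Q_S)\text{ as }R\to\infty,\quad\text{for every }S .
\end{equation}

\smallskip\noindent\textbf{Step Two: Choice of scales.}
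Define
\[
E(R)^2=\min_{c\in\R^n}\int_{-1}^0\!\int|U(Rt,Rx)-c|^2\,b\,dx\,dt .
\]
The minimizer $c_R$ is a weighted mean of $U$, so $c_R\in K$. The function $E$ is continuous, and it is positive for large $R$. Since $[U]<\infty$, we have $E(R)\le CR^{1/4}$. Hence for each $k$ there is $R_k\ge k$ that maximizes $E(R)R^{-1/3}$ over $[k,\infty)$. Put $e_k=E(R_k)>0$ and $\bar c_k=c_{R_k}$. Then
\begin{equation}\label{select}
E(SR_k)\le S^{1/3}e_k,\qquad S\ge1 .
\end{equation}
Since $b(4x)\le b(x)$, a change of variables gives
\begin{equation}\label{double}
\int_{-4}^0\!\int|U(Rt,Rx)-c_{4R}|^2\,b\,dx\,dt\le CE(4R)^2 .
\end{equation}
In particular $|c_{4R}-c_R|\le C(E(R)+E(4R))$. Summing this bound and using \eqref{select}, we get $|c_{SR_k}-\bar c_k|\le CS^{1/3}e_k$ whenever $S$ is a power of $4$.

\smallskip\noindent\textbf{Step Three: Compactness.}
Let $U_k=U(R_k\,\cdot)$ and $V_k=(U_k-\bar c_k)/e_k$. We apply Proposition \ref{lei} to $U(SR_k\,\cdot)$ with $c=\bar c_k$ and $\beta=1/e_k$. By Step Two,
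\begin{equation}\label{unif}
\sup_{-S\le t\le0}\int_{B_S}|V_k|^2dx+\int_{-S}^0|V_k|^2_{B_S}\,dt\le CS^{N+\frac23}.
\end{equation}
This holds first for powers of $4$, and then for all $S\ge1$. Summing over dyadic annuli, we obtain
\begin{equation}\label{tail}
\int_{|x|>S}|V_k(t,x)|^2\,b\,dx\le CS^{-1/3},\qquad -S\le t\le0 .
\end{equation}
Furthermore,
\begin{equation}\label{Vk}
\partial_tV_k+\partial_jG_j^k+\Lambda V_k=0,\qquad G^k_j=\frac{F_j(U_k)-F_j(\bar c_k)}{e_k},
\end{equation}
and $|G^k_j|\le C|V_k|$. So $\partial_tV_k$ is bounded in $L^2(-S,0;H^{-s}(B_S))$ for large $s$. By the Aubin--Lions lemma and \eqref{tail}, a subsequence of $V_k$ converges to some $V$, almost everywhere and in $L^2((-S,0)\times\R^N,b\,dx\,dt)$ for every $S$. The limit satisfies \eqref{unif}, and
\[
\int_{-1}^0\!\int V\,b=0,\qquad\int_{-1}^0\!\int|V|^2\,b=1 .
\]
Thus $V$ is not constant.

\smallskip\noindent\textbf{Step Four: The limit equation is linear.}
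We may assume that $e_k\to e\in[0,\infty]$. In each case we show that $V$ solves a system covered by Lemma \ref{linear}, which is a contradiction.

\emph{Case 1: $e=0$.} We have $|G^k_j-A_j(\bar c_k)V_k|\le Ce_k|V_k|^2$. Along a subsequence $(A_j(\bar c_k))$ converges to some $(A_j)\in\mathcal A$. Passing to the limit in \eqref{Vk} gives $\partial_tV+A_j\partial_jV+\Lambda V=0$.

\emph{Case 2: $e>0$.} Take $\beta$ and $h$ from (H4), for the vector $a$ of Step One. Equation \eqref{Vk} can be written
\[
\partial_tV_k+\beta\cdot\nabla V_k+\Lambda V_k=-e_k^{-1}\partial_jh_j(U_k).
\]
It is enough to show that the right side tends to zero in the sense of distributions. If $e=\infty$, this is clear because $h$ is bounded.

If $e<\infty$, extend $h$ from $K$ to a bounded Lipschitz map on $\R^n$. Along a subsequence, $h(\bar c_k+\cdot)$ converges locally uniformly to a Lipschitz map $h_\infty$. So $h(U_k)\to H=h_\infty(eV)$ boundedly and almost everywhere. By \eqref{flat} we may also assume that $\Phi(U_k)\to a$ almost everywhere. Then (H4) shows that $H$ takes only finitely many values, and hence $|\delta H|\le C|\delta H|^2$. For almost every $t$ we have $|H(t)|_{B_S}<\infty$ for all $S$. For such $t$,
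\[
\iint_{B_S\times B_S}|\delta H|\,d\mu<\infty .
\]
As in \cite{Br}, this forces $H(t)$ to be constant. Indeed, if $\rho_\epsilon$ is a standard mollifier, then
\[
\int_{B_{S/2}}|\nabla(\rho_\epsilon*H)|\le C\iint_{B_S\times B_S,\ |x-y|<\epsilon}|\delta H|\,d\mu\longrightarrow0 .
\]
Therefore $\partial_jH_j=0$, as required.
\end{proof}

\noindent\textbf{Proof of the estimates \eqref{decay}.}
Fix $M$ and an integer $k\ge2$. We claim that
\begin{equation}\label{claim}
\mathcal N(U)=\sup_{0<t\le T}\ t\max_{1\le l\le k}\|\nabla^lU(t)\|_{L^\infty}^{1/l}
\end{equation}
is bounded over all $T$ and all smooth periodic solutions on $[0,T]$, of any period, with values in $K$ and $\|U_0\|_{L^\infty}\le M$.

Suppose instead that $\mathcal N_p\to\infty$ along a sequence of such solutions $U^p$. By periodicity the supremum is attained at some point $z_p=(t_p,x_p)$. Put $r_p=t_p/\mathcal N_p$ and $W_p(z)=U^p(z_p+r_pz)$. On $[-\mathcal N_p/2,0]\times\R^N$ we have
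\[
|\nabla^lW_p|\le2^l\quad(1\le l\le k),\qquad \max_{1\le l\le k}|\nabla^lW_p(0)|=1,\qquad [W_p]\le C .
\]
The last bound comes from Lemma \ref{poisson}(i).

A spatial derivative of $W_p$ of order $l\ge1$ solves the equation of Lemma \ref{schauder} with coefficients $A_j(W_p)$. The term $g$ is a sum of products of derivatives of $F$, evaluated at $W_p$, with derivatives of $W_p$ of orders between $1$ and $l-1$. We apply that lemma on unit time intervals. By induction on $l\le k$, it gives $[\nabla^lW_p]\le C$ for $t\ge-\mathcal N_p/2+l$.

Hence a subsequence of $W_p-W_p(0)$ converges locally uniformly, together with its spatial derivatives up to order $k$. The limit $W$ is not constant and satisfies $[W]\le C$. The H\"older bound controls the tails, so $\Lambda W_p$ and $\partial_tW_p$ also converge locally uniformly.

If a subsequence of $W_p(0)$ converges to some $c$, then $c+W$ is an ancient solution. This contradicts Proposition \ref{liouville}. Otherwise $|W_p|\to\infty$ locally uniformly. By (H1), $W$ then solves a linear system with constant coefficients in $\mathcal A$. This contradicts Lemma \ref{linear}.

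So \eqref{claim} is bounded, and Lemma \ref{poisson}(ii) bounds $U$ itself. This proves \eqref{decay} for smooth periodic solutions. By Lemma \ref{local}, these solutions are global.

\medskip\noindent\textbf{Bounded initial data.}
Given $U_0\in L^\infty(\R^N;K)$, restrict it to $[-p,p)^N$, extend it periodically, and mollify it at scale $1/p$. The resulting data take values in $K$, are bounded by $\|U_0\|_{L^\infty}$, and converge to $U_0$ in $L^2_{loc}$. The corresponding solutions satisfy \eqref{decay} uniformly, and the equation then bounds their time derivatives. A subsequence converges, smoothly on compact subsets of $\{t>0\}$, to a weak solution $U$ with datum $U_0$ that satisfies \eqref{decay}.

The weak formulation shows that $U(t)\rightharpoonup U_0$ as $t\to0$. The entropy identity of Section \ref{leisec}, applied to the approximations, gives in the limit
\[
\int\eta(U(t)|c)\,b\le\int\eta(U_0|c)\,b+Ct .
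\]
Since $\eta$ is uniformly convex on bounded subsets of $K$, the convergence $U(t)\to U_0$ is strong in $L^2(b\,dx)$. Theorem \ref{main} now follows once the three lemmas are proved.

\subsection{Proof of the Oscillation Lemma}
Let $I(t)=\int\varphi(t,y)b(y)\,dy$. Let $\omega\ge0$ solve
\[
\omega'=c_NI-C_1\omega,\qquad \omega(-2)=0,
\]
where $C_1$ is chosen below. It is enough to prove that $\varphi\ge\omega b$ on $[-2,0]\times\R^N$.

If this fails, then for small $\epsilon>0$ the function $\psi=\varphi-\omega b+\epsilon(t+2)$ has a negative infimum. Since $\varphi\ge0$ and $b$ vanishes at infinity, the infimum is attained at some $z_0$ with $t_0>-2$. Let $\ell$ and $\lambda$ be given by (H3) at $U(z_0)$. We may assume that $|\lambda|\le C$, by (H1). Put
\[
f=\varphi(z_0)-\ell\,(U-U(z_0)).
\]
By convexity $f\ge\varphi$, with equality at $z_0$. So $g=f-\omega b+\epsilon(t+2)$ also has a negative minimum at $z_0$. At this point,
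\[
\partial_tf\le\omega'b-\epsilon,\qquad\nabla f=\omega\nabla b .
\]
Moreover $g(t_0,y)-g(z_0)$ is nonnegative, and it is at least $(\varphi-\omega b)(t_0,y)$. Thus \eqref{weight} gives
\[
\Lambda f(z_0)=\omega\Lambda b+\Lambda g\le C\omega\,b(x_0)-c_N\,b(x_0)\int(\varphi-\omega b)(t_0,y)\,b(y)\,dy .
\]
Now we multiply \eqref{sys} by $\ell$ and evaluate at $z_0$. This gives
\[
0=\partial_tf+\lambda\cdot\nabla f+\Lambda f\le b(x_0)\,(\omega'+C_2\omega-c_NI)-\epsilon,
\]
where $C_2$ depends only on the system and on $K$. The choice $C_1=C_2$ gives a contradiction.

\subsection{Proof of Lemma \ref{linear}}
For a matrix $B$ with real eigenvalues, Schur's triangular form gives $\|e^{i\tau B}\|\le C(1+|\tau|\|B\|)^{n-1}$. By Duhamel's formula, the $\xi$-derivatives of $e^{i\tau\xi_jA_j}$ also grow at most polynomially in $\tau$, locally uniformly in $\xi$.

Let $\psi$ be vector valued with $\hat\psi\in C_c^\infty(\R^N\setminus\{0\})$. For $s\le t$ define $\theta$ by
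\[
\hat\theta(s,\xi)=\exp\big(-(t-s)(|\xi|-i\xi_jA_j^T)\big)\hat\psi(\xi).
\]
Then $\theta$ solves the adjoint system. Each Schwartz seminorm of $\theta(s)$ decays exponentially as $s\to-\infty$. By \eqref{growth} we may use $\theta$ as a test function. For almost all $s<t$ we get $\langle V(t),\psi\rangle=\langle V(s),\theta(s)\rangle$, and the right side tends to zero as $s\to-\infty$.

So for almost every $t$ the Fourier transform of $V(t)$ is supported at the origin, and $V(t)$ is a polynomial. By \eqref{growth} it has degree zero. The equation then shows that it does not depend on $t$.

\subsection{Proof of Lemma \ref{schauder}}
We normalize so that $\|W\|_{L^\infty}+[g]\le1$, and we show that
\[
\mathcal M=\sup_{z\ne z'}\ (1+\min(t,t'))^{1/4}\,\frac{|W(z)-W(z')|}{|z-z'|^{1/4}}
\]
is bounded. Suppose that $\mathcal M\to\infty$ along a sequence of solutions. Choose $z_0,z_1$ with $t_1\le t_0$ at which the quotient is at least $\mathcal M/2$. Put $r=|z_0-z_1|$, $d=1+t_1$ and $a=\mathcal M(r/d)^{1/4}$. Since $a\le4$, we have $r/d\to0$.

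The function $\tilde W(z)=(W(z_0+rz)-W(z_0))/a$ satisfies $[\tilde W]\le2^{1/4}$ on $[-d/(2r),0]\times\R^N$. It vanishes at the origin, and $|\tilde W|\ge\frac12$ at some point of the unit sphere. Let $\tilde A(z)=A(z_0+rz)$ and $\tilde g(z)=g(z_0+rz)$. Then
\[
\partial_t\tilde W+\partial_j(\tilde A_j\tilde W+f_j)+\Lambda\tilde W=0,\qquad
f=\frac{(\tilde A-\tilde A(0))W(z_0)+\tilde g-\tilde g(0)}a .
\]
Here $|f(z)|\le C|z|^{1/4}/\mathcal M$ and $|\tilde A(z)-\tilde A(0)|\le L|rz|^{1/4}$. A subsequence of $\tilde W$ therefore converges locally uniformly to a nonconstant solution of a system with constant coefficients in $\mathcal A$. The limit is bounded by $C|z|^{1/4}$. This contradicts Lemma \ref{linear}.

\section{Applications: Proof of Corollaries \ref{gas}, \ref{wave} and \ref{kk}}\label{corsec}
A positive constant in front of $\Lambda$ is removed by rescaling time, which multiplies $F$ by a constant. The first two corollaries concern $U=(v,u)$ and $F=(-u,p(v))$ with $p'=-c^2<0$. In this case the left eigenvectors of $DF$ are the multiples of $(c,1)$ and $(-c,1)$. The function $\eta=\frac12u^2-\int^vp$ is an entropy, with $D^2\eta=\mathrm{diag}(c^2,1)$. Since $|DF\,\xi|^2=c^4\xi_1^2+\xi_2^2$, hypothesis (H2) holds whenever $c$ is bounded on $K$.

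\medskip\noindent\textbf{Proof of Corollary \ref{gas}.}
Let $\Omega=\{v>0\}$ and
\[
\Phi_\pm=\pm u+G(v),\qquad G(v)=\int_v^\infty c=\frac{2\sqrt\gamma}{\gamma-1}\,v^{-\frac{\gamma-1}2}.
\]
These functions are convex, and their gradients $(-c,\pm1)$ are left eigenvectors. Take $K=\{|u|+G(v)\le k\}$, with $k$ so large that $K$ contains the data. This set is closed and unbounded. On it $u$ is bounded and $v$ is bounded away from zero. Also $p'(v)\to0$ as $v\to\infty$. Hence (H1)--(H3) hold.

Both $u$ and $p(v)$ are functions of $(\Phi_+,\Phi_-)$ that extend continuously to $G=0$. So (H4) holds with $\beta=0$, and Theorem \ref{main} applies. The upper bound on $v$ is \eqref{decay} with $k=0$.

\medskip\noindent\textbf{Proof of Corollary \ref{wave}.}
We use a substitution modelled on Slemrod's for viscosity and capillarity \cite{Sl2}. Put $a=\nu/2$, $v=y_x$ and $u=y_t+a\Lambda y$. Since $\Lambda^2=-\partial_x^2$, equation \eqref{qw} becomes
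\begin{equation}\label{elast}
v_t-u_x=-a\Lambda v,\qquad u_t-(\sigma(v)-a^2v)_x=-a\Lambda u .
\end{equation}
Conversely, given a smooth periodic solution of \eqref{elast} with the corresponding data, we solve $y_t+a\Lambda y=u$ with the prescribed $y(0)$. Then $y_x-v$ solves $w_t+a\Lambda w=0$ with zero datum. So $y_x=v$, and $y$ solves \eqref{qw}.

In \eqref{elast} we have $c^2=\sigma'-a^2\ge\sigma'(0)-a^2>0$, and $c'$ has the sign of $v$. Therefore
\[
\Phi_\pm=\pm u+\Big|\int_0^vc\,\Big|
\]
are convex on $\Omega=\R^2$. At each point, one of $(c,\pm1)$ and $(-c,\pm1)$ is a subgradient of $\Phi_\pm$. The sets $K=\{\Phi_\pm\le k\}$ are compact and exhaust $\R^2$, and $\Phi$ is at most two-to-one. Theorem \ref{main} gives the result.

\medskip\noindent\textbf{Proof of Corollary \ref{kk}.}
The matrices $A_j=g_jI+2g_j'\,U\otimes U$ are symmetric, so we may take $\eta=|U|^2$. Let $K$ be a closed ball centered at the origin, and let $\Phi=|U|$. Then (H3) holds with $\ell=U/|U|$, and with $\ell=0$ at the origin. For (H4) we take $\beta_j=g_j(a^2)$. With this choice $h(U)\to0$ as $|U|\to a$.

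\begin{rem}
Three questions are not settled here. The first is uniqueness for data that are merely bounded. The second is equation \eqref{qw} with $\nu\ge2\sqrt{\sigma'(0)}$, where \eqref{elast} is no longer strictly hyperbolic. The third is the exclusion of vacuum when the dissipation acts on the Eulerian variables $(\rho,\rho u)$, which gives a system different from that of Corollary \ref{gas}.
\end{rem}

\end{document}
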